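# Good Reduction of Simple Lie Algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We determine, for every prime $p$, which simple Lie algebras of characteristic 0 have an integral form that remains simple modulo $p$, and how much ramification such a form requires. We deduce which of them have a form over $\mathbb Z$, or over a ring of algebraic integers, that remains simple modulo all primes.

**MSC 2020:** Primary 17B20, 17B25, 17B50, 11S45 and 16W25.

**Key words:** simple Lie algebras, integral models, maximal orders, invariant tensors, small characteristic and ramification.

**Contents**

§1. Introduction
§2. Preliminaries
§3. A general view of good models and of stable orders
§4. The basic result
§5. The obstructions to good reduction
§6. The existence of good models
References

## §1. Introduction

**1.0.** Let $\mathfrak g$ be a finite dimensional simple Lie algebra over $\mathbb C$ and let $R$ be an integral domain of characteristic 0. A *good model* of $\mathfrak g$ over $R$ is a Lie algebra $L$ over $R$, locally free of finite rank, such that:

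– for every homomorphism from $R$ to an algebraically closed field $k$, the Lie algebra $L\otimes_R k$ is simple;

– the geometric generic fibre of $L$ has the same Dynkin diagram as $\mathfrak g$.

Let $p$ be a prime. We say that $\mathfrak g$ has *potentially good reduction at $p$* if it has a good model over some discrete valuation ring of mixed characteristic $(0,p)$. This paper decides when good models exist, both locally and globally.

The obvious candidate is the Chevalley form of $\mathfrak g$ over $\mathbb Z$. By work of Steinberg [St] (see also [Ho]), its reduction modulo $p$ is simple except in the following cases:

$(*)$ type $A_{N-1}$ with $p\mid N$; types $B_n$, $C_n$, $D_n$, $F_4$, $E_7$ with $p=2$; types $G_2$, $E_6$ with $p=3$.

So the Chevalley form is a good model over $\mathbb Z$ only for $E_8$. In the cases $(*)$ no semisimple group scheme has a good model as its Lie algebra. In particular these cases lie outside the theory of Lie algebras with perfect Killing form, as such algebras come from adjoint group schemes [Va].

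Good models can still exist there: $\mathbb Z^3$ with the cross product is a good model of $\mathfrak{sl}_2$. Their special fibres are non-classical simple Lie algebras. These are classified for $p\ge5$ [PS] but not for $p=2$ or $3$, and outside type $A$ only 2 and 3 occur in $(*)$. We use no classification of modular Lie algebras.

**1.1.** The proofs start from the following result (see 4.1 for a more precise form). We state it after the enlargement of the base described in 2.2.

**Theorem 0.** *Let $L$ be a good model of $\mathfrak g$ in residue characteristic $p$. Let $V$ be a non-trivial irreducible representation of its generic fibre, and let $q$ be the largest power of $p$ dividing $\dim V$. If $q^2\le\dim\mathfrak g$, then $L$ stabilizes a lattice in $V$.*

The bound is sharp (cf. 6.3.1).

**1.2.** To prove Theorem 0 we work in $\operatorname{End}(V)$, which always has $L$-stable lattices. We choose an order of $\operatorname{End}(V)$ that is maximal among the $L$-stable ones. Its reduction turns out to be a matrix algebra over a truncated polynomial algebra. If $V$ has no stable lattice, then the special fibre of $L$ embeds in the centre of this reduction, which has dimension at most $q^2$.

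Once a stable lattice is available, we reduce invariant tensors of degree at most 4 modulo $p$. For $G_2$ and $F_4$ they produce a proper ideal in the special fibre (5.4). For $E_7$ they produce a non-degenerate alternating form on a space of odd dimension (5.3.2).

**1.3.** The local answer is as follows (6.6.1).

**Theorem 1.** *The Lie algebra $\mathfrak g$ has potentially good reduction at $p$ if and only if $(\mathfrak g,p)$ is none of the following pairs:*

*a) $\mathfrak g=\mathfrak{sl}_N$, where $p$ divides $N$ and $N$ is not a power of $p$;*

*b) $\mathfrak g=\mathfrak{sp}_{2n}$ and $p=2$, where $n$ is not a power of 2;*

*c) $(G_2,3)$, $(F_4,2)$ and $(E_7,2)$.*

**1.4.** For a pair not listed in Theorem 1, let

$$
e(\mathfrak g,p):=\begin{cases}(p-1)/2&\text{if }\mathfrak g=\mathfrak{sl}_{p^r}\text{ and }p\text{ is odd},\\ 2&\text{if }(\mathfrak g,p)=(E_6,3),\\ 1&\text{otherwise.}\end{cases}
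$$

This number measures the ramification needed (6.6.1).

**Theorem 2.** *Let $(\mathfrak g,p)$ be a pair not listed in Theorem 1. Let $O_0$ be a discrete valuation ring of mixed characteristic $(0,p)$, with absolute ramification index $e$. If $\mathfrak g$ has a good model over $O_0$, then $e(\mathfrak g,p)$ divides $e$. The converse holds if $O_0$ is strictly henselian.*

**1.5.** Considering all primes at once, we get the global answer (6.6.2).

**Theorem 3.** *a) The simple Lie algebras having a good model over the ring of integers of some number field are*
$$\mathfrak{sl}_N\ (N\text{ a prime power}),\qquad \mathfrak{sp}_{2^r},\qquad \mathfrak{so}_n\ (n\ge5),\qquad E_6,\qquad E_8 .$$

*b) The simple Lie algebras having a good model over $\mathbb Z$ are*
$$\mathfrak{sl}_{2^r},\qquad \mathfrak{sl}_{3^r},\qquad \mathfrak{sp}_{2^r},\qquad \mathfrak{so}_n\ (n\ge5),\qquad E_8 .$$

*Here $r\ge1$.*

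**1.6.** We have not seen the problem treated in this generality. To our knowledge Theorem 0, the obstructions of §5 and the resulting classifications are new.

The models of §6 are built from known material. Those of classical type use the Weyl–Pauli basis of a matrix algebra (cf. [KT]) and the trigonometric structure constants of [FFZ]. Their special fibres are simple algebras of Block [Bl1] and Kaplansky [Ka]. The model of $E_6$ uses the graded basis of the Albert algebra found in [Gr] and [El]. Its special fibre has the shape of one of Skryabin's algebras [Sk]; we neither prove nor need an isomorphism. Section 5.4 carries over to arbitrary orders the classical fact that the inner derivations of an octonion algebra in characteristic 3, or of an Albert algebra in characteristic 2, form a proper ideal.

**1.6.1.** The classical algebras missing from Theorem 3 a) are exactly those conjectured to have no orthogonal decomposition into Cartan subalgebras (see [KKU] and [KT]). We prove nothing about that conjecture. We also do not list all the good models of a given $\mathfrak g$.

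## §2. Preliminaries

**2.1. Notations and conventions.** Algebras over fields are finite dimensional and not necessarily associative. Left multiplication by $a$ is denoted by $\lambda_a$. Simple Lie algebras are non-abelian by definition. Simplicity is preserved under extensions of algebraically closed fields.

**2.2. Enlarging the base.** Let $O_0$ be a discrete valuation ring of mixed characteristic $(0,p)$, with field of fractions $K_0$ and ramification index $e$. Choose a valued extension $K$ of $K_0$ that is algebraically closed and spherically complete, with $|K^\times|=\mathbb R_{>0}$ (cf. [Po]). Let $O$ be its valuation ring, $\mathfrak m$ the maximal ideal and $k$ the residue field.

A *lattice* in a finite dimensional $K$-vector space is a finitely generated $O$-submodule that spans it. It is free. Over $K$ every ultrametric norm on such a space has an orthonormal basis ([BGR, 2.4.4]), so lattices are the same as unit balls of norms. In particular a lattice meets each subspace in a lattice.

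For a lattice $M$ let $\bar M:=M/\mathfrak mM$. A linear map $f\colon M\to M'$ of lattices is *primitive* if $\bar f\ne0$. Every non-zero linear map between the ambient spaces has a primitive scalar multiple. If $\bar f$ is injective, then $f(M)$ is a direct summand of $M'$.

**2.3. Differentiably simple algebras.** We use the following theorem of Harper [Ha], a special case of the main theorem of [Bl2].

*Let $\mathcal B$ be a non-zero commutative, associative, unital algebra over an algebraically closed field $k$ of characteristic $p$. If $0$ and $\mathcal B$ are its only ideals stable under all $k$-derivations, then $\mathcal B\cong k[y_1,\dots,y_s]/(y_1^p,\dots,y_s^p)$ for some $s\ge0$.*

We call such a $\mathcal B$ a truncated polynomial algebra.

**2.4. Exceptional algebras.** We recall standard facts over an algebraically closed field of characteristic 0 (see [Sc], [Ja], [CS] and [OV]).

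**2.4.1.** The algebra $G_2$ is the derivation algebra of the octonions. It acts irreducibly on the 7-dimensional space of octonions of trace 0. On this space write $uv=u\times v-\langle u,v\rangle$, with $\times$ anticommutative and $\langle\,,\rangle$ symmetric and non-degenerate. Then
$$u\times(u\times w)=\langle u,w\rangle u-\langle u,u\rangle w .$$
Let $(u,v,w):=(uv)w-u(vw)$. The map $w\mapsto[[u,v],w]-3(u,v,w)$ is a derivation.

**2.4.2.** Let $J$ be the Albert algebra, with product $a\cdot b$ and trace $T$. Let $T(a,b):=T(a\cdot b)$ and $J_0:=\ker T$. The algebra $F_4$ is $\operatorname{Der}(J)$. It contains all $[\lambda_a,\lambda_b]$, maps $J$ into $J_0$, and acts irreducibly on $J_0$. The algebra $E_6$ is $\operatorname{Der}(J)\oplus\{\lambda_a\mid a\in J_0\}$.

Each $u\in J_0$ satisfies $u^3=\frac12T(u,u)u+\det(u)$. For generic $u$ this cubic equation has distinct roots $\xi_1,\xi_2,\xi_3$. Then $J$ is the orthogonal sum of the span of $1,u,u^2$ and of three Peirce spaces of dimension 8, on which $2\lambda_u$ acts as $-\xi_1,-\xi_2,-\xi_3$.

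**2.4.3.** The algebra $E_7$ has dimension 133. It has an irreducible symplectic representation $V$ of dimension 56, and $\bigwedge^2V$ is the sum of two irreducible representations, of dimensions 1 and 1539.

## §3. A general view of good models and of stable orders

From here to the end of §5, $L_0$ is a good model of $\mathfrak g$ over $O_0$ and $L:=L_0\otimes_{O_0}O$. We also write $\mathfrak g$ for $L\otimes_OK$.

**3.1. Lemma.** *Let $\rho$ be a representation of $\mathfrak g$ and let $M$ be an $L$-stable lattice in it.*

*a) A primitive equivariant map $L\to M$ has injective reduction. A primitive equivariant map $M\to L$ has surjective reduction.*

*b) Some $K_0^\times$-multiple $\beta$ of the Killing form is a perfect form on $L_0$.*

*c) If $\rho$ is non-trivial, then $\bar L\to\operatorname{End}(\bar M)$ is injective and $\rho(L)=\rho(\mathfrak g)\cap\operatorname{End}(M)$.*

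*Proof:* In a), the kernel, respectively the image, of the reduction is an ideal of the simple Lie algebra $\bar L$. For b), apply a) to a primitive multiple of the map $L_0\to L_0^*$ defined by the Killing form.

For c), write $\rho=c\rho'$ with $c\in O$ and $\rho'\colon L\to\operatorname{End}(M)$ primitive. Nakayama's Lemma gives $L=[L,L]$. So $\rho(L)\subset c^2\operatorname{End}(M)$, and $c$ is a unit. By a) the reduction of $\rho$ is injective, so $\rho(L)$ is a direct summand of $\operatorname{End}(M)$. This proves the Lemma.

**3.2. Stable orders.** Let $A$ be a $K$-algebra on which $\mathfrak g$ acts by derivations. A *stable order* of $A$ is an $L$-stable lattice closed under multiplication.

**3.2.1. Proposition.** *Assume that $A$ has an $L$-stable lattice and that the form $\operatorname{tr}(\lambda_a\lambda_b)$ on $A$ is non-degenerate. Then:*

*a) $A$ has a maximal stable order;*

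*b) if $M$ is a maximal stable order, then $\bar M$ has no non-zero $L$-stable two-sided ideal $I$ with $I^2=0$.*

*Proof:* a) Stable orders correspond to the norms satisfying $\|ab\|\le\|a\|\|b\|$ and $\|xa\|\le\|a\|$ for $a,b\in A$ and $x\in L$. A small multiple of an $L$-stable lattice gives one such norm $\|\cdot\|_0$. Any such norm with $\|\cdot\|\le\|\cdot\|_0$ satisfies
$$|\operatorname{tr}(\lambda_a\lambda_b)|\le\|a\|\,\|b\|_0 .$$
For $a\ne0$ this bounds $\|a\|$ from below by a positive number independent of the norm. So the infimum of a chain of these norms is again such a norm, and Zorn's Lemma applies.

b) Suppose that $I$ exists. Choose a basis $b_1,\dots,b_d$ of $M$ whose first $r$ elements reduce to a basis of $I$. The following finitely many coefficients lie in $\mathfrak m$:

– all coefficients of $b_ib_j$, for $i,j\le r$;

– the coefficients of $b_{r+1},\dots,b_d$ in $b_ib_j$, $b_jb_i$ and $xb_i$, for $i\le r$, any $j$, and $x$ in a fixed basis of $L$.

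Choose $s\in\mathfrak m\setminus\{0\}$ such that they all lie in $s^2O$. Then $s^{-1}b_1,\dots,s^{-1}b_r,b_{r+1},\dots,b_d$ is a basis of a stable order strictly containing $M$. This contradiction proves the Proposition.

## §4. The basic result

**4.1. Theorem.** *Let $\rho\colon\mathfrak g\to\operatorname{End}(V)$ be a non-trivial irreducible representation of dimension $N$. Assume that $V$ has no $L$-stable lattice. Let $\mathfrak g$ act on $\operatorname{End}(V)$ by commutators.*

*Then there are a stable order $\Lambda$ of $\operatorname{End}(V)$ containing 1, an element $t\in\mathfrak m\setminus\{0\}$, and a factorization $N=mq$ with $q$ a power of $p$, such that:*

*a) the only $L$-stable two-sided ideals of $\bar\Lambda$ are $0$ and $\bar\Lambda$;*

*b) $\bar\Lambda\cong M_m(\mathcal B)$, with $\mathcal B$ a truncated polynomial algebra of dimension $q^2$;*

*c) $t\rho(L)\subset\Lambda$, and $(c,x)\mapsto c+t\rho(x)$ induces an injection of $k\oplus\bar L$ into the centre $\mathcal B$ of $\bar\Lambda$.*

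*In particular $q^2>\dim\mathfrak g$.*

*Proof:* There are four steps.

**4.1.1. Step 1. The choice of $\Lambda$.** As $V$ is irreducible, $\operatorname{End}(V)$ is a representation of the adjoint group of $\mathfrak g$. The adjoint representation of this group is faithful and self-dual. So $\operatorname{End}(V)$ embeds in a direct sum of tensor powers of $\mathfrak g$, and therefore has an $L$-stable lattice.

We have $\operatorname{tr}(\lambda_a\lambda_b)=N\operatorname{tr}(ab)$, so 3.2.1 provides a maximal stable order $\Lambda$. It contains 1, as $O+\Lambda$ is a stable order. Powers of $L$-stable ideals are $L$-stable. Thus $\bar\Lambda$ has no non-zero nilpotent $L$-stable ideal, cf. 3.2.1 b).

**4.1.2. Step 2. The proof of a).** Let $\mathfrak q$ be a maximal two-sided ideal of $\bar\Lambda$, and let $\mathfrak q^\natural$ be the largest $L$-stable ideal contained in it. For large $n$ the ideal $\mathfrak q^n$ equals its own square, so it is stable under every derivation. Hence $\mathfrak q^n\subset\mathfrak q^\natural$, and the ideals $\mathfrak q^\natural$ are pairwise comaximal. Their intersection is $L$-stable and lies in the radical, so it is zero. We get
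$$\bar\Lambda=\prod_{\mathfrak q}\bar\Lambda/\mathfrak q^\natural .$$

Suppose there are at least two factors. As $O$ is complete, a non-trivial central idempotent of $\bar\Lambda$ lifts to an idempotent $\varepsilon\in\Lambda$. The direct summand $\varepsilon\Lambda(1-\varepsilon)$ of $\Lambda$ has zero reduction, so it is zero. But $\varepsilon\operatorname{End}(V)(1-\varepsilon)\ne0$. So there is only one $\mathfrak q$, and $\mathfrak q^\natural=0$.

**4.1.3. Step 3. The proof of b).** By Step 2, the quotient of $\bar\Lambda$ by its radical is some $M_m(k)$. Lifting matrix units gives $\bar\Lambda\cong M_m(\mathcal B)$, with $\mathcal B$ local and with residue field $k$.

Every derivation of $M_m(\mathcal B)$ is the sum of an inner derivation and of a derivation of $\mathcal B$ applied to the entries. By a), $\mathcal B$ therefore has no non-zero proper ideal stable under all its derivations. The ideal generated by the commutators is stable and proper, so $\mathcal B$ is commutative. By 2.3 it is a truncated polynomial algebra. From $N^2=m^2\dim\mathcal B$ we see that $q:=N/m$ is a power of $p$.

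**4.1.4. Step 4. The proof of c).** If $\rho(L)\subset\Lambda$, then $\Lambda M$ is an $L$-stable lattice for every lattice $M$ of $V$. This is excluded. So an element $t$ making $t\rho\colon L\to\Lambda$ primitive lies in $\mathfrak m$. The reduction of $t\rho$ is injective by 3.1 a).

For $x\in L$ and $a\in\Lambda$ we have $[t\rho(x),a]\in t\Lambda$, so the image of this reduction is central. The image does not contain 1, because 1 is killed by $L$ and $\bar L$ has no centre. This proves Theorem 4.1, and with it Theorem 0.

## §5. The obstructions to good reduction

**5.1. Proposition (type $A$).** *Let $\mathfrak g=\mathfrak{sl}(V)$, with $N=\dim V$ divisible by $p$. Then $V$ has no $L$-stable lattice and $N$ is a power of $p$. With the notations of 4.1, we have $\Lambda=O\oplus tL$ and $\bar\Lambda=\mathcal B$.*

*Proof:* If $M$ is an $L$-stable lattice of $V$, then $\bar L\cong\mathfrak{sl}(\bar M)$ by 3.1 c). This algebra has a centre, so no such $M$ exists. Now 4.1 gives $q^2>N^2-1$, so $q=N$ and $m=1$. The last statement follows from 4.1 c) by comparing dimensions.

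**5.2. Proposition (ramification in type $A$).** *In the situation of 5.1 we have $|t|^{p-1}=|p|$, and $p-1$ divides $2e$.*

*Proof:* **5.2.1. Step 1. A Poisson bracket.** Let $\{a,b\}:=t^{-1}[a,b]$. For $a=c+tx\in\Lambda$, the map $\{a,\cdot\}$ is the action of $x\in L$ on $\Lambda$. So we get a Poisson bracket on $\mathcal B$. The derivations $\{a,\cdot\}$ of $\mathcal B$ form a Lie algebra $\mathfrak l\cong\bar L$. Let $\mathfrak n$ be the maximal ideal of $\mathcal B$. By 4.1 a) it is not $\mathfrak l$-stable.

The form $\tau:=N^{-1}\operatorname{tr}$ is the projection of $\Lambda=O\oplus tL$ on $O$. Its reduction $\bar\tau$ kills all Poisson brackets, and $\bar\tau(1)=1$. The radical of the form $\bar\tau(ab)$ on $\mathcal B$ is a proper $L$-stable ideal, so it is zero. Hence $t^2N^{-1}\operatorname{tr}(xy)$ is a perfect form on $L$.

The Killing form is $2N\operatorname{tr}(xy)$, so its values on $L$ generate the ideal $2N^2t^{-2}O$. This ideal comes from $O_0$. Thus $|t|^2\in|K_0^\times|$, and it suffices to prove that $|t|^{p-1}=|p|$.

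**5.2.2. Step 2. Taking $p$-th powers.** Let $f\in\Lambda$ and $\delta:=\{f,\cdot\}$. Let $r_f$ be right multiplication by $f$. It commutes with $\delta$, and $\lambda_f=r_f+t\delta$. Expanding $\lambda_f^p-r_f^p$ gives
$$\{f^p,\cdot\}\equiv p\,r_f^{\,p-1}\delta+t^{p-1}\delta^p\pmod{pt\operatorname{End}(\Lambda)}.\tag{1}$$
The left side is the action of an element of $L$. By 3.1 c), if it is divisible in $\operatorname{End}(\Lambda)$ by a non-zero scalar, then the quotient is again the action of an element of $L$.

**5.2.3. Step 3. The case $|t|^{p-1}<|p|$.** Divide (1) by $p$ and reduce. For each $f\in\mathcal B$ we obtain $g\in\mathcal B$ with $\{h,g\}=f^{p-1}\{h,f\}$ for all $h\in\mathcal B$. Subtracting a constant, we can take $g\in\mathfrak n$.

Choose $h\in\mathcal B$ and $f_0\in\mathfrak n$ such that $\{h,f_0\}$ is a unit, and let $\partial:=\{h,f_0\}^{-1}\{h,\cdot\}$. By induction we get $f_j\in\mathfrak n$ for all $j\ge0$, with
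$$\partial f_j=(f_0\cdots f_{j-1})^{p-1}.$$
For $n=\sum n_jp^j$ with $0\le n_j<p$, let $g_n:=\prod f_j^{n_j}$. As $f_j^p=0$, for $n>0$ we have $\partial g_n=n_ig_{n-1}$, where $n_i$ is the lowest non-zero digit of $n$. So $\partial^ng_n\ne0$ and $\partial^{n+1}g_n=0$. Hence all the $g_n$ are linearly independent, which is impossible.

**5.2.4. Step 4. The case $|t|^{p-1}>|p|$.** Divide (1) by $t^{p-1}$ and reduce. We find that $\mathfrak l$ is closed under $p$-th powers. Let $\mathfrak l_0$ be the proper subalgebra of $\mathfrak l$ that stabilizes $\mathfrak n$.

We claim that every diagonalizable element $\{f,\cdot\}$ of $\mathfrak l$ lies in $\mathfrak l_0$. Otherwise there is a unit $u\in\mathcal B$ with $\{f,u\}=cu$ and $c\in k^\times$. Then $\{u,fu^{-1}\}=-c$, which contradicts the fact that $\bar\tau$ kills brackets.

Fix $n$ with $p^n\ge\dim\mathcal B$. For $\delta\in\mathfrak l$, the element $\delta^{p^n}$ is diagonalizable, so it lies in $\mathfrak l_0$. Let $\delta'\in\mathfrak l$. The coefficient of $z$ in $(\delta+z\delta')^{p^n}$ is $(\operatorname{ad}\delta)^{p^n-1}\delta'$. As $k$ is infinite, it also lies in $\mathfrak l_0$.

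So $\mathfrak l_0$ contains the generalized eigenspaces of $\operatorname{ad}\delta$ with non-zero eigenvalues. The subalgebra they generate is an ideal of $\mathfrak l$. By Engel's theorem this ideal is non-zero for some $\delta$. As $\mathfrak l$ is simple, we get $\mathfrak l_0=\mathfrak l$. This contradiction completes the proof of 5.2.

**5.3. Symplectic representations for $p=2$.** Assume that $p=2$. Let $V$ be a non-trivial representation of $\mathfrak g$ with an invariant symplectic form $\omega$, and assume that it has an $L$-stable lattice $M$. The rule $\beta(\mu(u,v),x)=\omega(xu,v)$ defines a non-zero, symmetric, equivariant map $\mu\colon V\otimes V\to\mathfrak g$. We rescale $\mu$ to a primitive map $M\otimes M\to L$.

For $x\in\bar L$ and $v\in\bar M$ we have $[x,\bar\mu(v,v)]=2\bar\mu(xv,v)=0$. As $\bar L$ has no centre, $\bar\mu(v,v)=0$. Together with 3.1 a), this gives:
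$$\bar\mu\text{ is alternating and induces a surjection }\textstyle\bigwedge^2\bar M\to\bar L.\tag{2}$$

**5.3.1. Proposition (type $C$).** *If $\mathfrak g=\mathfrak{sp}_{2n}$ and $p=2$, then $n$ is a power of 2.*

*Proof:* Let $V$ be the standard representation, of dimension $N=2n$. As $\dim\bigwedge^2V<\dim\mathfrak g$, statement (2) shows that $V$ has no $L$-stable lattice. So 4.1 gives $q^2>N(N+1)/2>N^2/4$. Hence $m=1$ and $N=q$.

**5.3.2. Proposition.** *The pair $(\mathfrak g,p)$ is not $(E_7,2)$.*

*Proof:* Suppose it is. As $8^2\le133$, Theorem 0 gives an $L$-stable lattice $M$ in the 56-dimensional representation $V$. The formula
$$b(u\wedge v,w\wedge z):=\beta(\mu(u,z),\mu(v,w))-\beta(\mu(u,w),\mu(v,z))$$
defines an invariant bilinear form on $\bigwedge^2V$.

By 2.4.3 the space of these forms has dimension 2. It is spanned by $(\xi,\xi')\mapsto\omega(\xi)\omega(\xi')$ and $(\xi,\xi')\mapsto(\omega\wedge\omega)(\xi\wedge\xi')$. The second form vanishes for $\xi=\xi'=u\wedge v$. So there is a scalar multiple $\omega'$ of $\omega$, possibly zero, such that
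$$\beta(\mu(u,v),\mu(u,v))-\beta(\mu(u,u),\mu(v,v))=\omega'(u,v)^2.\tag{3}$$
In particular $\omega'$ is integral on $M$.

As $k$ is perfect of characteristic 2, there is a linear form $\ell$ on $\bar L$ with $\ell(x)^2=\bar\beta(x,x)$. By (2) and (3) we have $\ell(\bar\mu(u,v))=\bar\omega'(u,v)$. Therefore
$$\ell([x,\bar\mu(u,v)])=\bar\omega'(xu,v)+\bar\omega'(u,xv)=0$$
for all $x\in\bar L$. As $\bar\mu$ is surjective and $\bar L=[\bar L,\bar L]$, we get $\ell=0$. So $\bar\beta$ is a non-degenerate alternating form on a space of dimension 133, which is impossible.

**5.4. Inner derivations.** The pairs $(G_2,3)$ and $(F_4,2)$ are handled by one argument.

**5.4.1. Lemma.** *Let $A$ be a non-zero commutative or anticommutative $K$-algebra with $\dim A<\dim\mathfrak g$. Let $\rho$ be a non-trivial action of $\mathfrak g$ on $A$ by derivations, and let $M$ be a maximal stable order. Then for some $u,v\in M$, the operator $\lambda_{uv}$ is congruent modulo $\mathfrak m\operatorname{End}(M)$ to no element of $\rho(\mathfrak g)\cap\operatorname{End}(M)$.*

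*Proof:* Suppose not. By 3.1 c) we can view $\bar L$ as a subalgebra of $\operatorname{End}(\bar M)$, and it contains $I:=\{\lambda_w\mid w\in\bar M^2\}$. As $[x,\lambda_w]=\lambda_{xw}$, the space $I$ is an ideal of $\bar L$. Its dimension is at most $\dim A$, so $I=0$. Thus $\bar M^2\bar M=0$. Then $\bar M^2$, or $\bar M$ itself if $\bar M^2=0$, is a non-zero stable ideal of square zero. This contradicts 3.2.1 b).

**5.4.2. Proposition.** *The pair $(\mathfrak g,p)$ is not $(G_2,3)$.*

*Proof:* Suppose it is. Let $A$ be the space of octonions of trace 0, with the product $\times$. It has an $L$-stable lattice by Theorem 0. By 2.4.1 we have $\operatorname{tr}(\lambda_u^2)=-6\langle u,u\rangle$. So $A$ has a maximal stable order $M$.

For $u\in M$, the scalar $-\langle u,u\rangle$ is an eigenvalue of $\lambda_u^2\in\operatorname{End}(M)$, so it lies in $O$. As 2 is a unit, $\langle\,,\rangle$ is integral on $M$. For $u,v,w\in M$ we get
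$$(u,v,w)=(u\times v)\times w-u\times(v\times w)-\langle u,v\rangle w+\langle v,w\rangle u\in M .$$
So the derivation $w\mapsto4(u\times v)\times w-3(u,v,w)$ of 2.4.1 preserves $M$ and is congruent to $\lambda_{u\times v}$ modulo 3. This contradicts 5.4.1.

**5.4.3. Proposition.** *The pair $(\mathfrak g,p)$ is not $(F_4,2)$.*

*Proof:* Suppose it is. Let $A:=J_0$, with the product
$$u*v:=2u\cdot v-\tfrac23T(u,v).$$
In this proof $\lambda_u$ refers to $*$. As $\dim A=26$ and $2^2\le52$, Theorem 0 gives an $L$-stable lattice in $A$.

Modulo scalars we have $u*(v*w)\equiv4u\cdot(v\cdot w)-\frac43T(v,w)u$. Polarizing the cubic equation of 2.4.2 gives $2\sum u\cdot(v\cdot w)\equiv\sum T(v,w)u$ modulo scalars, with both sums taken over the cyclic permutations of $u,v,w$. Therefore
$$u*(v*w)+v*(w*u)+w*(u*v)=\tfrac23\bigl(T(v,w)u+T(w,u)v+T(u,v)w\bigr).\tag{4}$$
The derivation $D_{u,v}\colon w\mapsto4u\cdot(v\cdot w)-4v\cdot(u\cdot w)$ is given on $A$ by
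$$D_{u,v}w=u*(v*w)-v*(u*w)+\tfrac43\bigl(T(v,w)u-T(u,w)v\bigr).\tag{5}$$

For generic $u$, the operator $\lambda_u$ acts on the three Peirce spaces as $-\xi_1,-\xi_2,-\xi_3$. By (4), its square acts as $\frac23T(u,u)$ on the span of $u$ and $u*u$. So $\operatorname{tr}(\lambda_u^2)=\frac{28}3T(u,u)$, and $A$ has a maximal stable order $M$.

The same description shows that $X^3-\frac12T(u,u)X+\det(u)$ divides the characteristic polynomial of $\lambda_u$. By density this holds for every $u\in A$. For $u\in M$ the roots are integral, so $\frac12T(u,u)\in O$. Polarizing, we get $T(u,v)\in O$ for all $u,v\in M$.

Now (4) and (5) show that, for $u,v\in M$, the derivation $D_{u,v}$ preserves $M$ and is congruent to $\lambda_{u*v}$ modulo 2. This contradicts 5.4.1.

**5.5. Proposition (ramification for $E_6$).** *If $(\mathfrak g,p)=(E_6,3)$, then $e$ is even.*

*Proof:* In a Chevalley basis the Killing form has determinant $3\cdot24^{78}$. Every automorphism of $E_6$ has determinant 1. This is clear for inner automorphisms, and the diagram automorphism has a $(-1)$-eigenspace of dimension 26.

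Choose an isomorphism, over an algebraic closure of $K_0$, between the split form and the generic fibre of $L_0$. Its determinant with respect to $K_0$-bases is then Galois invariant, so it lies in $K_0^\times$. Thus the Killing form of $L_0$ has discriminant 3 modulo squares of $K_0^\times$. As 78 is even, the same holds for its multiple $\beta$. But $\beta$ is perfect by 3.1 b), so the valuation of 3 is even.

## §6. The existence of good models

**6.1. A criterion of simplicity.** Let $H$ be a finite dimensional $\mathbb F_p$-vector space with an alternating form $\langle\,,\rangle$. Let $S\subset H\setminus\{0\}$ be a subset such that $a+b\in S$ whenever $a,b\in S$ and $\langle a,b\rangle\ne0$. Let $\mathfrak s(S)$ be the Lie algebra, over a field of characteristic $p$, with basis $(x_a)_{a\in S}$ and bracket $[x_a,x_b]=\langle a,b\rangle x_{a+b}$.

**6.1.1. Lemma.** *The algebra $\mathfrak s(S)$ is simple if the following two conditions hold:*

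*i) for distinct $b,b'\in S$ there is $a\in S$ with $\langle a,b-b'\rangle\ne0$;*

*ii) the graph on $S$ joining $a$ and $b$ when $\langle a,b\rangle\ne0$ is connected and has an edge.*

*Both conditions hold if $\langle\,,\rangle$ is non-degenerate and $|S|>|H|/2$.*

*Proof:* We have $(\operatorname{ad}x_a)^px_b=\langle a,b\rangle x_b$. By i), the common eigenspaces of these operators are lines. So a non-zero ideal contains some $x_b$. It then contains $(\operatorname{ad}x_b)^px_a=\langle b,a\rangle x_a$ for every $a$. By ii) it is the whole algebra.

Under the last hypotheses $S$ spans $H$. This gives i) and the existence of an edge. If the graph were disconnected, then $H$ would be an orthogonal sum $H_1\oplus H_2$ of non-zero subspaces with $S\subset H_1\cup H_2$. Each $H_i$ is non-degenerate, so it has dimension at least 2. This gives $|S|\le|H_1|+|H_2|\le|H|/2$, a contradiction.

**6.2. The orthogonal algebras.** Let $n\ge5$ and let $L$ be the Lie ring of skew-symmetric $n\times n$ integer matrices. Its geometric fibres of characteristic different from 2 are the simple algebras $\mathfrak{so}_n$.

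Let $H\subset\mathbb F_2^n$ be the space of vectors of even weight, with the dot product, and let $S$ be the set of vectors of weight 2. The basis $E_{ij}-E_{ji}$ identifies $L/2L$ with $\mathfrak s(S)$. Condition ii) of 6.1.1 is clear. For i), the vector $b-b'$ has weight 2 or 4, so we can choose $a\in S$ with exactly one non-zero coordinate in its support. Thus $L$ is a good model of $\mathfrak{so}_n$ over $\mathbb Z$.

**6.3. The algebras $\mathfrak{sl}_{p^r}$.** Let $N=p^r$ and let $\zeta$ be a primitive $p$-th root of unity. Let $H:=\mathbb F_p^r\times\mathbb F_p^r$, with elements $a=(a',a'')$ and with the form $\langle a,b\rangle:=a'\cdot b''-b'\cdot a''$. Define operators on the functions on $\mathbb F_p^r$ by
$$(W_a\varphi)(y):=\zeta^{a''\cdot y}\varphi(y+a').$$
Then $W_aW_b=\zeta^{a'\cdot b''}W_{a+b}$, and $\operatorname{tr}W_a=0$ for $a\ne0$. So the Gram matrix of the $W_a$ for the trace form is invertible over $\mathbb Z[\zeta,1/p]$. Hence the $W_a$ with $a\ne0$ form a basis of $\mathfrak{sl}_N(\mathbb Z[\zeta,1/p])$.

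If $p=2$, let $R:=\mathbb Z$ and $x_a:=W_a/2$. Then $[x_a,x_b]$ is 0 if $\langle a,b\rangle=0$, and is $\pm x_{a+b}$ otherwise.

If $p$ is odd, let $\eta$ be the $p$-th root of unity with $\eta^2=\zeta$, and let $U_a:=\eta^{a'\cdot a''}W_a$. Then $U_aU_b=\eta^{\langle a,b\rangle}U_{a+b}$. Let $R:=\mathbb Z[\eta+\eta^{-1}]$ and $x_a:=U_a/(\eta-\eta^{-1})$. We get
$$[x_a,x_b]=\frac{\eta^{\langle a,b\rangle}-\eta^{-\langle a,b\rangle}}{\eta-\eta^{-1}}\;x_{a+b}.$$
The coefficient lies in $R$ and is congruent to $\langle a,b\rangle$ modulo the prime above $p$.

In both cases the $R$-span $L$ of the $x_a$ with $a\ne0$ is a Lie algebra. Its geometric fibres of characteristic $p$ are $\mathfrak s(H\setminus\{0\})$, which is simple by 6.1.1. Its other geometric fibres are copies of $\mathfrak{sl}_N$ in characteristic not dividing $N$. So $L$ is a good model of $\mathfrak{sl}_N$ over $R$. Note that $R=\mathbb Z$ for $p=2$ and for $p=3$.

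**6.3.1. Remark.** This model has no stable lattice in the standard representation at $p$ (cf. 5.1), and there $q^2=\dim\mathfrak g+1$. So the bound of Theorem 0 cannot be improved.

**6.4. The algebras $\mathfrak{sp}_{2^r}$.** We keep the notations of 6.3, with $p=2$. The transpose of $W_a$ is $(-1)^{a'\cdot a''}W_a$. Choose $c\in H$ with $c'\cdot c''=1$, so that $W_c$ is skew-symmetric and invertible. Let
$$Q(a):=a'\cdot a''+\langle a,c\rangle,\qquad S:=\{a\in H\mid Q(a)=1\}.$$
We have ${}^tW_aW_c=(-1)^{Q(a)}W_cW_a$. So over $\mathbb Z[1/2]$ the $W_a$ with $a\in S$ form a basis of the symplectic Lie algebra defined by $W_c$. In particular $|S|=N(N+1)/2>|H|/2$.

As $Q(a+b)=Q(a)+Q(b)+\langle a,b\rangle$, the $\mathbb Z$-span of the $x_a$ with $a\in S$ is a Lie ring. Its reduction modulo 2 is $\mathfrak s(S)$. By 6.1.1 it is a good model of $\mathfrak{sp}_N$ over $\mathbb Z$.

**6.5. The algebra $E_6$ at 3.** Let $\eta$ be a primitive cube root of unity, let $\pi:=\eta-1$, and let $R$ be the localization of $\mathbb Z[\eta]$ at $\pi$. We use the $3\times3$ matrices $U_a$, $a\in\mathbb F_3^2$, of 6.3.

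**6.5.1. A graded basis of the Albert algebra.** By the first Tits construction ([Ja, Ch. IX, §12]), the sum $J$ of three copies of $M_3(\mathbb Q(\eta))$ is an Albert algebra under the following commutative product. Write $X_i$ for the matrix $X$ placed in the copy $i\in\{0,1,2\}$, and let
$$\widetilde X:=\tfrac12(\operatorname{tr}X-X),$$
$$X\times Y:=\tfrac12\bigl(XY+YX-\operatorname{tr}(X)Y-\operatorname{tr}(Y)X+\operatorname{tr}(X)\operatorname{tr}(Y)-\operatorname{tr}(XY)\bigr).$$
Then
$$X_0\cdot Y_0=\tfrac12(XY+YX)_0,\qquad X_0\cdot Y_1=(\widetilde XY)_1,\qquad X_0\cdot Y_2=(Y\widetilde X)_2,$$
$$X_1\cdot Y_2=(\widetilde{XY})_0,\qquad X_1\cdot Y_1=(X\times Y)_2,\qquad X_2\cdot Y_2=(X\times Y)_1 .$$

For $\alpha=(a,i)\in\mathbb F_3^3$ let $f_\alpha:=(U_a)_i$. The $f_\alpha$ with $\alpha\ne0$ form a basis of $J_0$. Substituting in the rules above, we find for $\alpha=(a,i)$ and $\alpha'=(b,j)$ that
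$$f_\alpha\cdot f_{\alpha'}=\kappa\,\eta^{\psi(\alpha,\alpha')}f_{\alpha+\alpha'},\qquad\psi(\alpha,\alpha'):=(j-i)\langle a,b\rangle .$$
Here $\kappa=1$ if $\alpha$ and $\alpha'$ are linearly dependent, and $\kappa=-\frac12$ otherwise. In both cases the coefficient is congruent to $1+\pi\psi(\alpha,\alpha')$ modulo $\pi^2$.

Let $\gamma=(c,l)$. In $\mathbb F_3$ we have
$$\psi(\alpha',\gamma)+\psi(\alpha,\alpha'+\gamma)-\psi(\alpha,\gamma)-\psi(\alpha',\alpha+\gamma)=-i\langle b,c\rangle+j\langle a,c\rangle-l\langle a,b\rangle .$$
The right side is $-\det(\alpha,\alpha',\gamma)$. So, on the $R$-span $\Lambda$ of the $f_\alpha$,
$$[\lambda_{f_\alpha},\lambda_{f_{\alpha'}}]f_\gamma\equiv-\pi\det(\alpha,\alpha',\gamma)\,f_{\alpha+\alpha'+\gamma}\pmod{\pi^2\Lambda}.\tag{6}$$

**6.5.2. The model.** Let $\Lambda_0:=\Lambda\cap J_0$ and $\mathfrak d:=\operatorname{Der}(J)\cap\operatorname{End}(\Lambda)$. The latter is a direct summand of $\operatorname{End}(\Lambda)$ of rank 52. On $L:=\mathfrak d\oplus\Lambda_0$ define
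$$[D+u,D'+u']:=\bigl([D,D']+\pi^{-1}[\lambda_u,\lambda_{u'}]\bigr)+(Du'-D'u).$$
By (6) this takes values in $L$. After adjoining $\sqrt\pi$, the map $D+u\mapsto D+\lambda_u/\sqrt\pi$ identifies the generic fibre of $L$ with the algebra $E_6$ of 2.4.2. In particular $L$ is a Lie algebra.

**6.5.3. Proposition.** *$L$ is a good model of $E_6$ over $R$.*

*Proof:* Let $\bar L=\bar{\mathfrak d}\oplus\bar\Lambda_0$ be the geometric special fibre. For $\sigma\in\mathbb F_3^3\setminus\{0\}$ and a linear form $\phi\colon\mathbb F_3^3\to\mathbb F_3$ with $\phi(\sigma)=0$, define
$$\partial_{\sigma,\phi}f_\gamma:=\phi(\gamma)f_{\gamma+\sigma}.$$
By (6), these operators span $[\bar\Lambda_0,\bar\Lambda_0]$. Their span has dimension $26\cdot2=52$. So $[\bar\Lambda_0,\bar\Lambda_0]=\bar{\mathfrak d}$.

The algebra $\bar{\mathfrak d}$ kills $f_0$, so it acts faithfully on $\bar\Lambda_0$. We claim that it also acts irreducibly. We have $\partial_{\sigma,\phi}^3f_\gamma=\phi(\gamma)f_\gamma$, and every $\phi$ vanishes on some $\sigma\ne0$. So a non-zero submodule contains some $f_\gamma$. If $\gamma'$ is linearly independent of $\gamma$, take $\sigma=\gamma'-\gamma$ and $\phi$ with $\phi(\gamma)\ne0$; the submodule then contains $f_{\gamma'}$. In at most two such steps we reach every basis vector.

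Let $\theta$ be the automorphism of $\bar L$ equal to 1 on $\bar{\mathfrak d}$ and to $-1$ on $\bar\Lambda_0$. By faithfulness, a non-zero $\theta$-stable ideal meets $\bar\Lambda_0$. So it contains $\bar\Lambda_0$, and then it is $\bar L$.

If $I$ were a non-zero proper ideal, we would therefore have $I\cap\theta I=0$ and $I+\theta I=\bar L$. The two eigenspaces of $\theta$ would then have the same dimension. But their dimensions are 52 and 26. So $\bar L$ is simple.

**6.6. The main results.**

**6.6.1. The proof of Theorems 1 and 2.** The pairs listed in Theorem 1 have no good model, by 5.1, 5.3.1, 5.3.2, 5.4.2 and 5.4.3. The divisibility $e(\mathfrak g,p)\mid e$ is necessary, by 5.2 and 5.5.

Now let $(\mathfrak g,p)$ be any other pair. If it is not in $(*)$, then the Chevalley form is a good model over $\mathbb Z_{(p)}$. If it is in $(*)$, then one of 6.2 to 6.5 gives a good model. This proves Theorem 1.

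In each case the model is defined over the integral closure of $\mathbb Z_{(p)}$ in a number field of degree $d:=e(\mathfrak g,p)$, totally and tamely ramified at $p$. Let $O_0$ be strictly henselian, with $d\mid e$. Then $p$ is a $d$-th power in $O_0$, so this number field embeds in $K_0$. By extension of scalars we get a good model over $O_0$. This proves Theorem 2.

**6.6.2. The proof of Theorem 3.** A good model over a ring of integers localizes to a good model at each prime. So Theorem 1 excludes all algebras not listed in a). Over $\mathbb Z$ we have $e=1$, and Theorem 2 also excludes $E_6$ and the algebras $\mathfrak{sl}_{p^r}$ with $p\ge5$.

The Chevalley form of $E_8$ and the models of 6.2, 6.3 and 6.4 prove existence for all the algebras of a) and b) other than $E_6$.

For $E_6$, choose a number field $F$ containing $\eta$ that splits the generic fibre of the model of 6.5. Identify this generic fibre with the Chevalley algebra over $F$. There is a lattice over the ring of integers of $F$ that agrees with the model of 6.5 at the primes above 3 and with the Chevalley form at all other primes. It is closed under the bracket, since this holds at each prime. Its geometric fibres are simple by 6.5.3 and by $(*)$. This proves Theorem 3.
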